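\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\e{\epsilon}
\def\L{\Lambda}
\def\s{\sigma}
\def\E{\mathbb{E}}
\def\T{^{\mathsf T}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\operatorname{Tr}}
\def\TV{_{\rm TV}}
\def\HS{_{\rm HS}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The regularization threshold at which Bayesian feature selection maps to the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayesian feature selection uses $n$ samples to assign a probability to every subset of $p$ features. Fisher and Mehta argued, by a formal expansion, that this posterior becomes an Ising model when the prior precision $\L$ exceeds a scale that is at least of order $p\sqrt n$ for $p\ge 2n$. Here we prove such a mapping in total variation, for data drawn from the Bayesian model, and we locate its threshold. For generalized linear models with Gaussian features and $n\le p=O(\L)$, the posterior is close to an explicit Ising model as soon as $\L\gg p^{1/2}n^{2/3}$. This scale cannot be lowered: in linear regression with $p\ge n$ and $n\ll\L+p\ll p^{1/2}n^{2/3}$, the posterior is asymptotically singular to every Ising model. For linear regression with arbitrary standardized features, we show that $\L\gg n\min(n^{1/3},p^{1/4})$ suffices, however strong the correlations. We give explicit couplings for linear and logistic regression.
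\end{abstract}

\maketitle

Many datasets record more features than samples, and their analysis begins by deciding which features to keep. The Bayesian approach attaches a spin to each feature, with $s_j=1$ if it is in the model and $s_j=-1$ otherwise, and integrates out the regression coefficients \cite{GM}. The resulting posterior $P(s)$ has interactions of all orders, and each of its $2^p$ weights is in general a high-dimensional integral.

Fisher and Mehta proposed that only pair interactions survive when the prior is strong \cite{FM1,FM2}. Their Bayesian Ising Approximation (BIA) expands the log-evidence to second order in the inverse prior precision $1/\L$. They placed its breakdown at $\L^*=n(1+pr)$, where $r$ is the root mean squared correlation between features. The correlation matrix has rank at most $n$, so $\L^*\ge p\sqrt{n/2}$ whenever $p\ge2n$. Their argument gives no bound on the error in the posterior. It also leaves open whether some other Ising model works below $\L^*$.

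Rigorous work since then has treated other aspects of high-dimensional posteriors, often at stronger signals than those considered here. It covers the leading order of the log-evidence in generalized linear models (GLMs) \cite{MQS}, limit laws for linear projections \cite{LDM}, finite-dimensional marginals under log-concave priors \cite{SS}, and sampling algorithms for linear regression \cite{MW,KSTZ}. These results do not say when the joint law of all $p$ spins is pairwise.

Our central result is that, for Gaussian features and $p\ge n$, the change occurs at
\be
\L+p\asymp p^{1/2}n^{2/3}.
\label{threshold}
\ee
Above this scale we construct an Ising model whose total variation distance from $P$ tends to zero. Below it we show, for linear regression, that every Ising model is at distance tending to one. For $p\asymp n$ the threshold is $n^{7/6}$, whereas $\L^*\asymp n^{3/2}$. For $p\gg n^{4/3}$ the mapping holds for GLMs under the usual scaling $\L\asymp p$, and for linear regression at every $\L>0$.

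In practice, the Ising models require only matrix operations and one-dimensional integrals. A total variation bound then controls the probability of every statement about the selected subset at once.

\section{General Formulas}

Let $X$ be the $n\times p$ matrix of features, with columns $x_j$, and let $\eta=X\theta$. The responses $y_\mu$, $\mu=1,\dots,n$, are independent given $\eta$. Relative to a fixed base measure, their log-likelihoods are
\be
\ell_{y_\mu}(\eta_\mu)=y_\mu\eta_\mu-A(\eta_\mu).
\ee
We assume that $A$ is finite on $\mathbb R$ and that $A''$, $A'''$ and $A''''$ are bounded. This covers linear regression, $A=\eta^2/2$, and logistic regression, $A=\log(1+e^\eta)$. A known intercept can be absorbed into $A$.

The indicators $\s_j=(1+s_j)/2$ are independent fair bits. If $\s_j=0$ then $\theta_j=0$. Otherwise $\theta_j$ is drawn independently from the density proportional to $e^{-\lambda f(\theta_j)}$. Here $f$ is even, convex and $C^4$ near the origin, with $f(0)=0<f''(0)$. Gaussian and hyperbolic priors are examples. We write
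\be
\L=\lambda f''(0),\qquad \e=\frac1\L,\qquad \kappa=\frac{\e p}2,\qquad \rho=\e\sqrt{np},\qquad
\delta_k=\frac{p^{k+1}n^{k+2}}{(\L+p)^{2k+2}},\qquad\delta=\delta_2 .
\ee
Throughout, $y$ is drawn from this model, and $P$ is the posterior of $s$ given $(X,y)$. ``Gaussian features'' means that $X$ has independent $N(0,1)$ entries.

The BIA expands the likelihood about $\eta=0$. Under the prior, however, each $\eta_\mu$ has variance close to $\kappa$, which need not be small. We therefore smooth the likelihood before expanding it. With $Z\sim N(0,1)$, define
\be
\gamma(y,m,v)=\partial_m\log\E\,e^{\ell_y(m+\sqrt vZ)},\qquad
\gamma_\mu=\gamma(y_\mu,0,\kappa),\qquad w_\mu=-\partial_m\gamma(y_\mu,0,\kappa).
\ee
Let $\gamma$ also denote the vector $(\gamma_\mu)$, and set
\be
W={\rm diag}(w_\mu),\qquad b=X\T\gamma,\qquad H=-X\T WX,\qquad G=|\gamma|^2 .
\ee
Our Ising model is $Q(\s)\propto\exp(\sum_jh_j\s_j+\sum_{i<j}J_{ij}\s_i\s_j)$, with $J_{jj}=0$ and
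\be
J_{ij}=\e^2\,b_iH_{ij}b_j,\qquad
h_j=\frac{\e b_j^2}{2(1+\e G)}-\frac12\log(1+\e G)+\e\kappa\,b_j\,(X\T W\gamma)_j .
\label{couplings}
\ee
The last term is an Onsager reaction field. Smoothing and reaction terms of this kind are familiar from Gaussian process classification and message passing \cite{OW,Rangan}.

\begin{theorem}\label{thm1}
Let the features be Gaussian and let $n\le p\le c_0\L$. There are constants $\delta_0,C>0$, depending only on $A$, $f$ and $c_0$, such that $\delta\le\delta_0$ implies
\be
\E\|P-Q\|\TV\le C(\delta+\rho^2)^{1/2}.
\ee
For the Gaussian prior we also have $\E\sum_j(\<s_j\>_P-\<s_j\>_Q)^2\le C(\delta+\rho^2)$.
\end{theorem}

Since $\rho^2\le C(\delta/n)^{1/3}$, both errors vanish as $\delta\to0$, that is, above the scale (\ref{threshold}). The prior enters $Q$ only through $\L$, which establishes in this setting the universality proposed in \cite{FM1}. The root mean squared error per magnetization is at most $C(n/\L)(\rho^2+n^{-1/2})$. This is a small fraction of the scale $n/\L$ of the terms $\e b_j^2$ that rank the features.

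The smoothing also accounts for terms missing from \cite{FM1}. For one feature with log-likelihood $\mathcal L(\theta)$ and a Gaussian prior, the coefficient of $\e^2$ in the log-evidence is
\[
\tfrac14\mathcal L''^2+\tfrac12\mathcal L'^2\mathcal L''+\tfrac12\mathcal L'\mathcal L'''+\tfrac18\mathcal L''''\qquad\text{at }\theta=0 .
\]
A quadratic approximation of $\mathcal L$ retains only the first two terms.

For linear regression we can allow any features. Define
\be
\Sigma=\L I+\tfrac12XX\T,\qquad a_j=\Sigma^{-1/2}x_j,\qquad V=\sum_j|a_j|^2a_ja_j\T .
\ee
Up to a factor of two, the numbers $|a_j|^2$ are the ridge leverage scores of the features. Put $\tilde b=\L X\T\Sigma^{-1}y$ and $\tilde H=-\L X\T\Sigma^{-1}X$, and let
\be
\tilde Q(s)\propto\exp\Big[\frac\e4\sum_j(\tilde H_{jj}+\tilde b_j^2)s_j+\frac{\e^2}{16}\sum_{i,j}(\tilde H_{ij}^2+2\tilde b_i\tilde H_{ij}\tilde b_j)s_is_j\Big].
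\label{dressed}
\ee
This has the algebraic form of the BIA, but it is an expansion about the half-filled model instead of the empty one.

\begin{theorem}\label{thm2}
For linear regression with the Gaussian prior, every fixed $X$ and every $\L>0$,
\be
\E\|P-\tilde Q\|\TV\le C\,(\Tr V^3)^{1/2},
\ee
where $C$ is an absolute constant.
\end{theorem}

The converse applies to every choice of couplings. By a $k$-body model we mean a distribution whose logarithm is a polynomial in $s$ of degree at most $k$. Thus $k=1$ gives product measures and $k=2$ gives Ising models.

\begin{theorem}\label{thm3}
Consider linear regression with the Gaussian prior and Gaussian features, and fix $k\ge1$. Suppose that $p\ge n$, $(\L+p)/n\to\infty$ and $\delta_k\to\infty$. Then for any $k$-body model $Q_k$, chosen as a function of $(X,y)$, we have $\|P-Q_k\|\TV\to1$ in probability.
\end{theorem}

The case $k=2$ shows that the scale in Theorem \ref{thm1} cannot be lowered. The case $k=1$ shows that the couplings are needed: for
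\[
p^{1/2}n^{2/3}\ll\L+p\ll p^{1/2}n^{3/4},
\]
the posterior of linear regression is asymptotically an Ising model, yet it is singular to every product measure. A comparable sequence of scales is known for Wishart matrices \cite{CW17}. The three theorems are proved in the Appendices.

\section{Examples}

\emph{Logistic regression.} Let $y_\mu\in\{0,1\}$ and $\alpha=\E A''(\sqrt\kappa Z)$. Since $A'''$ is odd, the smoothed probability of $y=1$ is $\frac12+\alpha m+O(m^3)$. Hence $\gamma_\mu=4\alpha(y_\mu-\frac12)$ and $w_\mu=4\alpha^2$, so that
\be
b_j=4\alpha\sum_\mu X_{\mu j}(y_\mu-\tfrac12),\qquad H=-4\alpha^2X\T X,\qquad G=4\alpha^2n,\qquad X\T W\gamma=4\alpha^2b .
\ee
As $\kappa\to0$ we have $\alpha\to\frac14$, and $b$ and $H$ reduce to those of \cite{FM1} for balanced classes. One scalar integral therefore extends the mapping down to the scale (\ref{threshold}). The proof also shows that $\|J\|\le1$ with high probability, and then Glauber dynamics for $Q$ mixes in $O(p\log p)$ steps \cite{AJKPV}.

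\emph{Linear regression with correlated features.} Suppose only that $|x_j|^2\le n$. Then $|a_j|^2\le n/\L$. Since $\sum_ja_ja_j\T\preceq2I$, we have $\|V\|\le2n/\L$, and $\Tr V^3\le\|V\|^2\Tr V$ gives
\be
\Tr V^3\le\min\left(\frac{8n^4}{\L^3},\frac{4pn^4}{\L^4}\right).
\ee
So $\L\gg n\min(n^{1/3},p^{1/4})$ suffices for every standardized design, even when $\L^*$ is of order $np$. Redundancy can in fact help. If every column occurs at least $m$ times, then $|a_j|^2\le2/m$ and $\Tr V^3\le64n/m^3$ at every $\L$.

\emph{Linear regression with Gaussian features.} Let $p\ge n$, $L=\L+p$ and $\delta\to0$. Then $n\ll L$, so $\|XX\T-pI\|=O_P(\sqrt{np})=o_P(L)$ and $\|\Sigma^{-1}\|=O_P(1/L)$. It follows that
\[
\|V\|\le\|\Sigma^{-1}\|^2\|X\|^2\max_j|x_j|^2=O_P\big(p(n+\log p)/L^2\big),
\]
and so $\Tr V^3\le n\|V\|^3=O_P(\delta+L^{-2}\log^3L)\to0$. Theorem \ref{thm2} thus gives the Ising form whenever $\delta\to0$, without the restriction $p\le c_0\L$. Theorem \ref{thm3} rules it out when $\delta\to\infty$ and $L\gg n$.

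\subsection{Conclusion}

We have turned the Ising description of Bayesian feature selection into a statement about the whole posterior, with explicit error bounds and a threshold far below $\L^*$. For Gaussian features the threshold is $\L+p\asymp p^{1/2}n^{2/3}$, and no choice of couplings improves on it in linear regression.

The bounds are averages over data drawn from the model, so they do not cover misspecified likelihoods. The converse and the bound for arbitrary features are proved only for linear regression. Extending them to all GLMs, and allowing unbounded $A''$ as in Poisson regression, remain open.

\appendix
\section{Appendix: Generalized Linear Models}

We prove Theorem \ref{thm1} by comparing the conditional laws of single spins and then tensorizing, a strategy also used in the analysis of pseudolikelihood \cite{KHR}. We use standard facts about Gaussian matrices \cite{Ver} and log-concave measures \cite{BGL}. In particular, a $(1/v)$-strongly log-concave law gives $1$-Lipschitz functions subgaussian tails and variance at most $v$. It also satisfies $W_2^2\le v^2\mathcal I$, where $W_2$ is the Wasserstein distance to another law and $\mathcal I$ is the relative Fisher information of that law.

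Put $\tau=\e n$. The hypotheses give
\[
\e\le\tau\le\rho,\qquad \kappa\le c_0/2,\qquad \delta\asymp n\rho^6=p\tau^2\rho^4,
\]
and $\rho$ is as small as we wish by the choice of $\delta_0$. Combining $\rho^2\le Cn^{-1/3}$ with $\rho^2\le c_0^2n/p$ gives $\rho^2\le Cp^{-1/4}$. In this Appendix, $Y=O(t)$ means $(\E|Y|^q)^{1/q}\le C_qt$ for every $q\ge1$, with Euclidean norms for vectors and operator norms for matrices. Such estimates can be multiplied, by H\"older's inequality.

\emph{Reduction to the Gaussian prior.} The triangle inequality gives the following fact.
\begin{quote}
(F) If two joint laws of spins and data are at total variation distance $t$, then their posteriors are at average distance at most $2t$.
\end{quote}
In the variable $u=\theta_j/\sqrt\e$ we have $|\lambda f-u^2/2|\le C\e u^4$ for $|u|\le\e^{-1/4}$. By convexity, the prior has exponentially small mass outside this range. Its squared Hellinger distance from $N(0,\e)$ is therefore at most $C\e^2$. Summing over coordinates, the two joint laws of $(s,X,y)$ are within total variation $C\e\sqrt p\le C\rho$. By (F), we may assume that the prior is Gaussian.

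Given $(\s,X)$, we now have $\eta\sim N(0,K)$ with $K=\e\sum_i\s_ix_ix_i\T$. Let $\<\cdot\>$ denote the posterior average given $(\s,X,y)$, and let $g_\mu=y_\mu-A'(\eta_\mu)$.

\emph{The smoothed score.} The density $\nu_{m,v}(t)\propto\exp[\ell_y(t)-(t-m)^2/2v]$ is $(1/v)$-strongly log-concave. Under it, $y-A'(t)$ has mean $\gamma=\gamma(y,m,v)$ and $t$ has mean $m+v\gamma$. Hence $|\gamma+A'(m+v\gamma)-y|\le C\sqrt v$. Since $A'$ is nondecreasing, this gives the first of
\be
|\gamma|\le|y-A'(m)|+C\sqrt v,\qquad -C\le\partial_m\gamma\le0,\qquad |\partial_m^2\gamma|\le C(1+v)^{3/2},\qquad \partial_v\gamma=\tfrac12\partial_m^2\gamma+\gamma\,\partial_m\gamma .
\label{gamma}
\ee
The second follows from $\partial_m\gamma=\E\ell''+{\rm Var}\,\ell'$ and Pr\'ekopa's theorem. The third holds because $\partial_m^2\gamma$ is $\E\ell'''+3\,{\rm Cov}(\ell'',\ell')$ plus the third cumulant of $\ell'$. The last is the heat equation.

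The next lemma bounds the error in the naive mean field equation of \cite{OW}. Let $K^\circ$ be $K$ with its diagonal set to zero.

\begin{lemma}\label{lem1}
For any $K\succeq0$ and any $y$, let $\mathbf k=(K_{\mu\mu'})_{\mu'\ne\mu}$ and $M=(K^\circ\<g\>)_\mu$. Then
\[
|\<g_\mu\>-\gamma(y_\mu,M,K_{\mu\mu})|\le C(1+\|K\|)\,|\mathbf k|^2 .
\]
\end{lemma}

\begin{proof}
Let $v=K_{\mu\mu}$. The case $v=0$ is trivial. Given $\eta_\mu=t$, the other coordinates have the prior law of $t\mathbf k/v+\zeta$, where $\zeta$ is a centered Gaussian vector whose law does not depend on $t$. Put
\[
\Phi(m)=\log\E\exp\sum_{\mu'\ne\mu}\ell_{y_{\mu'}}(m_{\mu'}+\zeta_{\mu'}).
\]
As in (\ref{gamma}), $-CI\preceq\nabla^2\Phi\preceq0$. So $M(t)=\mathbf k\cdot\nabla\Phi(t\mathbf k/v)$ has Lipschitz constant at most $C|\mathbf k|^2/v$. It is the posterior mean of $(K^\circ g)_\mu$ given $\eta_\mu=t$, so its posterior average is $M$.

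The posterior law $\nu$ of $\eta_\mu$ is $(1/v)$-strongly log-concave, with logarithmic derivative $\ell_{y_\mu}'(t)-(t-M(t))/v$. Its Fisher information relative to $\nu_{M,v}$ is ${\rm Var}_\nu M(t)/v^2\le C|\mathbf k|^4/v^3$. There is therefore a coupling of $t\sim\nu$ and $t'\sim\nu_{M,v}$ with $\E(t-t')^2\le C|\mathbf k|^4/v$.

Let $D=\E[A'(t)-A'(t')]=\gamma(y_\mu,M,v)-\<g_\mu\>$. Logarithmic derivatives have mean zero, so $\E t=M+v\<g_\mu\>$ and $\E(t-t')=-vD$. Expanding $A''$ about $\bar t=\E t$ gives
\[
|D|\,(1+vA''(\bar t))\le C\,\E\big[|t-t'|\,(|t-\bar t|+|t-t'|)\big]\le C(|\mathbf k|^2+|\mathbf k|^4/v).
\]
Finally, $A''\ge0$ and $|\mathbf k|^2\le(K^2)_{\mu\mu}\le\|K\|v$.
\end{proof}

Fix a feature $j$, and write $\E_0$ and $\E_1$ for expectations conditional on $\s_j=0$ and $\s_j=1$. Lemmas \ref{lem2} and \ref{lem3} refer to $\E_0$. Under this law $x=x_j$ is independent of all the other variables.

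\begin{lemma}\label{lem2}
Let $\hat g=\gamma-W(K-\kappa I)\gamma$. Then
\[
\hat g-\gamma=O(\sqrt n\rho),\qquad \<g\>-\hat g=O(\sqrt n\rho^2+\rho),\qquad \gamma\cdot(\hat g-\gamma)=O(n\rho^2+\sqrt n\rho).
\]
\end{lemma}

\begin{proof}
Gaussian matrix bounds give $X=O(\sqrt p)$, $K-\kappa I=O(\rho)$ and $K_{\mu\mu}-\kappa=O(\rho/\sqrt n)$. Hence $K^\circ=O(\rho)$. Given $\eta$, the $g_\mu$ are independent and centered, with variance $A''(\eta_\mu)$ and $\E e^{tg_\mu}\le e^{Ct^2}$. So $y_\mu$ and $\gamma_\mu$ are $O(1)$, which proves the first estimate. Also $\<g\>=O(\sqrt n)$, because it is a conditional expectation of $g$.

Lemma \ref{lem1} and (\ref{gamma}) now give $\<g\>-\gamma=O(\sqrt n\rho)$, and therefore $K^\circ\<g\>-K^\circ\gamma=O(\sqrt n\rho^2)$. Since $\gamma(y,m,v)$ is uniformly Lipschitz in $m$, we may replace $K^\circ\<g\>$ by $K^\circ\gamma$ in Lemma \ref{lem1} at a total cost $O(\sqrt n\rho^2)$. The entry $(K^\circ\gamma)_\mu$ is the scalar product of row $\mu$ of $X$ with an independent vector of norm at most $\e\|X\||\gamma|$, so it is $O(\rho)$. Taylor's formula gives
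\[
\gamma\big(y_\mu,(K^\circ\gamma)_\mu,K_{\mu\mu}\big)=\hat g_\mu+O(\rho^2+\rho/\sqrt n),
\]
and the second estimate follows.

For the third, condition on $(\s,\theta)$ and rotate the active features so that $\theta$ lies along the first axis. The first column $\xi$ then satisfies $\eta=|\theta|\xi$, and the other active columns are Gaussian and independent of $(\xi,y)$. These other columns contribute $\kappa\,\gamma\T W\gamma+O(\e\sqrt p\,n)$ to $\gamma\T WK\gamma$, and $\e\sqrt p\,n=\sqrt n\rho$.

The first column contributes $\e(\xi\cdot W\gamma)(\xi\cdot\gamma)$. Each factor is a sum of $n$ independent terms $\xi_\mu F(y_\mu)$, where $F$ grows at most linearly. By Gaussian integration by parts, such a term has conditional mean $|\theta|\,\E[{\rm Cov}(F(y_\mu),y_\mu\,|\,\eta_\mu)\,|\,\theta]=O(\sqrt\kappa)$. So each factor is $O(n\sqrt\kappa+\sqrt n)$, and the contribution is $O(n\rho^2+\tau)$.
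\end{proof}

Let $R$ be the posterior odds of $\s_j=1$ given the other spins. Let $u=h_j+\sum_iJ_{ji}\s_i$ be the corresponding log-odds under $Q$.

\begin{lemma}\label{lem3}
We have $u=O(\tau)$ and $\E_0\big[(\sqrt R-e^{u/2})^2\,\mathbf 1_{|u|\le1}\big]\le C(\tau^2\rho^4+n\e^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Gaussian shift.} Take an independent $\beta\sim N(0,\e)$ and put
\[
U=\sum_\mu[\ell_{y_\mu}(\eta_\mu+\beta x_\mu)-\ell_{y_\mu}(\eta_\mu)],\qquad U_1=\beta\,x\cdot g-\tfrac12\beta^2|g|^2 .
\]
Then $R=\<\E_\beta e^U\>$. Define $R_1=\<\E_\beta e^{U_1}\>$. Both $e^U$ and $e^{U_1}$ are probability densities relative to the null law. The first switches feature $j$ on, and the second shifts $x$ by $\beta g$. By data processing, and because relative entropy dominates squared Hellinger distance,
\[
\E_0(\sqrt R-\sqrt{R_1})^2\le\E_0[e^{U_1}(U_1-U)].
\]
Up to a remainder at most $C\beta^4x_\mu^4$, the $\mu$th term of $U_1-U$ is
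\[
\tfrac12\beta^2\big(x_\mu^2A''(\eta_\mu)-g_\mu^2\big)+\tfrac16\beta^3x_\mu^3A'''(\eta_\mu).
\]
Under the shifted law, $x_\mu^2$ and $x_\mu^3$ have conditional means $1+\beta^2g_\mu^2$ and $3\beta g_\mu+\beta^3g_\mu^3$. The terms of order $\beta^2$ cancel because $\E[g_\mu^2|\eta]=A''(\eta_\mu)$. Thus $\E_0(\sqrt R-\sqrt{R_1})^2\le Cn\e^2$.

\emph{Step 2: replacing $g$ by its mean.} We have $R_1=\<\varphi(g)\>$, where
\be
\varphi(z)=\E_\beta e^{\beta x\cdot z-\beta^2|z|^2/2}=(1+\e|z|^2)^{-1/2}\exp\frac{\e(x\cdot z)^2}{2(1+\e|z|^2)} .
\label{phi}
\ee
Let $\tilde g$ be the projection of $g$ onto the ball $|z|^2\le\L/2$, and put $\bar g=\<\tilde g\>$. Since $\tau$ is small, $g\ne\tilde g$ has probability at most $e^{-c\L}$. Since $\E_x\varphi(z)=1$, it follows that $\E_0(\sqrt{R_1}-\sqrt{\<\varphi(\tilde g)\>})^2\le2e^{-c\L}\le C\e^2$.

For $z,z'$ in the ball, $\E_x\varphi(z)\varphi(z')=\Gamma(z\cdot z')$, where $\Gamma(t)=(1-\e^2t^2)^{-1/2}$. On the relevant range $0\le\Gamma''\le C\e^2$. Let $\tilde g^1,\tilde g^2$ be independent posterior replicas with covariance $\mathcal C$. Jensen's inequality gives $\<\Gamma(\tilde g\cdot\bar g)\>\ge\Gamma(|\bar g|^2)$, so
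\[
\E_x\big(\<\varphi(\tilde g)\>-\varphi(\bar g)\big)^2\le\<\Gamma(\tilde g^1\cdot\tilde g^2)\>-\Gamma(|\bar g|^2)\le C\e^2\,{\rm Var}(\tilde g^1\cdot\tilde g^2)=C\e^2\,(2\bar g\T\mathcal C\bar g+\Tr\mathcal C^2).
\]
The posterior of the active coefficients is $\L$-strongly log-concave, and $\tilde g$ is a $C\|X\|$-Lipschitz function of them. Hence $\|\mathcal C\|\le C\e\|X\|^2=O(1)$, and the right side is $O(n\e^2)$. Since $\varphi(\bar g)\ge(2/3)^{1/2}$, the same bound holds for square roots. Together with Step 1,
\be
\E_0\big(\sqrt R-\sqrt{\varphi(\bar g)}\big)^2\le Cn\e^2 .
\label{step2}
\ee

\emph{Step 3: linearization.} We have $|\bar g-\<g\>|\le\<|g|\mathbf 1_{g\ne\tilde g}\>=O(\e)$. Lemma \ref{lem2} then gives $|\bar g|^2=G+O(n\rho^2+\sqrt n\rho)$. As $x$ is independent of $\gamma$, $\hat g$ and $\bar g$, it also gives
\[
x\cdot\gamma=b_j=O(\sqrt n),\qquad d:=x\cdot(\hat g-\gamma)=O(\sqrt n\rho),\qquad x\cdot(\bar g-\hat g)=O(\sqrt n\rho^2+\rho).
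\]
Substituting in (\ref{phi}) and using $\tau\le\rho\le1$, we find
\[
\log\varphi(\bar g)=\frac{\e b_j^2}{2(1+\e G)}-\frac12\log(1+\e G)+\e b_jd+O(\tau\rho^2+\e\sqrt n).
\]
By the definition of $\hat g$,
\[
d=\kappa(X\T W\gamma)_j+\e\sum_{i\ne j}H_{ji}b_i\s_i .
\]
So the three explicit terms add up to $u$, and each is $O(\tau)$. For $|u|\le1$ we have $(\sqrt{\varphi(\bar g)}-e^{u/2})^2\le(\varphi(\bar g)+e)(\log\varphi(\bar g)-u)^2$, and $\E_x\varphi(\bar g)^2=\Gamma(|\bar g|^2)\le2$. The Cauchy--Schwarz inequality and (\ref{step2}) finish the proof.
\end{proof}

\emph{Transfer to $\s_j=1$.} Averaging over $y$ gives
\[
\E_y\,e^{2U}=\prod_\mu e^{A(\eta_\mu+2\beta x_\mu)-2A(\eta_\mu+\beta x_\mu)+A(\eta_\mu)}\le e^{C\beta^2|x|^2}.
\]
For a small constant $c_1$, it follows that $\E_0[e^{2U}\mathbf 1_{|\beta|\le c_1}]\le\E e^{Cn\beta^2}\le2$. So any function $Y$ of $(\s_{-j},X,y)$ satisfies
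\[
\E_1|Y|\le(2\E_0Y^2)^{1/2}+e^{-c\L}(\E_1Y^2)^{1/2}.
\]
Every fixed moment of $b_j$ and $u$ is at most polynomial in $\L$. Therefore $b_j=O(\sqrt n)$ and $u=O(\tau)$ hold unconditionally.

\emph{From one spin to all spins.} Let $\mathcal K_j$ be the relative entropy of the conditional law of $\s_j$ under $P$ with respect to that under $Q$. The law of $(\s_{-j},X,y)$ has density $(1+R)/2$ relative to the null law. If $|u|\le1$, bounding relative entropy by $\chi^2$ gives
\[
(1+R)\,\mathcal K_j\le\frac{(R-e^u)^2}{(1+R)e^u}\le C(\sqrt R-e^{u/2})^2 .
\]
If $|u|>1$, then $\mathcal K_j\le\log(1+e^{|u|})\le2u^6$, and $\E u^6\le C\tau^6\le C\tau^2\rho^4$. By Lemma \ref{lem3},
\be
\sum_j\E\mathcal K_j\le Cp\,(\tau^2\rho^4+n\e^2)\le C(\delta+\rho^2).
\label{local}
\ee
Next, $\|J\|\le C\e^2\|X\|^2\max_jb_j^2$. Bounding the maximum by a sum inside a high moment gives
\be
\Pr(\|J\|>1)\le\E\|J\|^7\le C\sqrt p\,\rho^{14}\le C\rho^2/p .
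\label{Jnorm}
\ee

We use approximate tensorization of entropy (\cite{AJKPV}; \cite[Theorem 4.1]{Lee}). Suppose that $Q(s)\propto\exp(\frac12s\T J's+h'\cdot s)$ with $0\preceq J'\preceq\frac12I$ and arbitrary $h'$. Then every distribution $P$ satisfies ${\rm KL}(P\|Q)\le2\sum_j\E_P\mathcal K_j$. When $\|J\|\le1$, this applies with $J'=(J+I)/4$. Now (\ref{local}), (\ref{Jnorm}) and Pinsker's inequality prove the total variation bound.

Linearizing the same inequality shows that ${\rm Var}(z\cdot s)\le2|z|^2$ for every choice of $h'$. Hence $\log\<e^{z\cdot(s-\<s\>_Q)}\>_Q\le|z|^2$. The variational formula for relative entropy then gives $|\<s\>_P-\<s\>_Q|^2\le4\,{\rm KL}(P\|Q)$. By (\ref{Jnorm}), the event $\|J\|>1$ contributes at most $C\rho^2$ to the expectation. This proves the bound on magnetizations. \hfill$\square$

\section{Appendix: Arbitrary Features}

We prove Theorem \ref{thm2}. We may assume that $\Tr V^3$, and hence $\|V\|$, is below a small absolute constant. Put
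\[
\zeta=\sqrt\L\,\Sigma^{-1/2}y,\qquad \Delta=\tfrac12\sum_js_ja_ja_j\T,\qquad N=\Tr\Delta^6 .
\]
Given $s$, we have $\zeta\sim N(0,I+\Delta)$, and $\|\Delta\|<1$. The matrix Khintchine inequality \cite{MJCFT} gives $\E N\le5^3\Tr(V/4)^3$.

\emph{A model whose posterior is exactly $\tilde Q$.} The matrix $\Omega=I-\Delta+\Delta^2$ is positive definite. Define
\[
\chi(t)=\log(1-t+t^2)+t-t^2/2,\qquad F(s)=\Tr\chi(\Delta).
\]
Draw $s$ from $\pi(s)\propto e^{-F(s)/2}$, and then draw $\zeta\sim N(0,\Omega^{-1})$. In this model the posterior is proportional to
\[
\exp\big[\tfrac12\zeta\T(\Delta-\Delta^2)\zeta-\tfrac12\Tr\Delta+\tfrac14\Tr\Delta^2\big].
\]
This is (\ref{dressed}), because $a_j\cdot\zeta=\sqrt\e\,\tilde b_j$ and $a_i\cdot a_j=-\e\tilde H_{ij}$. By (F), it suffices to compare the two likelihoods and the two priors.

\emph{The likelihoods.} Since $(I+\Delta)\Omega=I+\Delta^3$, the relative entropy of $N(0,I+\Delta)$ with respect to $N(0,\Omega^{-1})$ is $\frac12\Tr[\Delta^3-\log(I+\Delta^3)]$. This is at most $N/2$ when $N\le\frac14$. So the total variation distance is always at most $2\sqrt N$, and its mean is at most $C(\Tr V^3)^{1/2}$.

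\emph{The priors.} Let $Y^j$ denote a function $Y(s)$ evaluated with spin $j$ flipped. For uniform $s$, the exponential Efron--Stein inequality \cite[Theorem 2]{BLM} gives
\be
\log\E e^{Y-\E Y}\le\log\E\exp\sum_j(Y-Y^j)_+^2 .
\label{ES}
\ee
We have $\chi'(t)=t^2(2-t)/(1-t+t^2)$, so $|\chi'(t)|\le4t^2$ on $[-1,1]$. Integrating along $\Delta-ts_ja_ja_j\T$ for $0\le t\le1$ gives
\[
|F-F^j|\le8(|\Delta a_j|^2+|a_j|^6).
\]
By the Cauchy--Schwarz and Young inequalities, $\sum_j|\Delta a_j|^4\le\Tr V\Delta^4\le\Tr V^3+N$. Also $\sum_j|a_j|^{12}\le\sum_j(a_j\T Va_j)^2\le\Tr V^3$. Taking $Y=-F/2$ in (\ref{ES}), we obtain
\[
{\rm KL}({\rm uniform}\,\|\,\pi)=\log\E e^{-(F-\E F)/2}\le C\Tr V^3+\log\E e^{C_1N}
\]
for an absolute constant $C_1$.

Since $N$ is a convex function of $\Delta$, we have $(N-N^j)_+\le6|a_j\T\Delta^5a_j|$. Hence $\sum_j(N-N^j)_+^2\le36\Tr V\Delta^{10}\le36\|V\|N$. Apply (\ref{ES}) to $Y=C_1N$. If $36C_1\|V\|\le\frac12$, Jensen's inequality gives
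\[
\log\E e^{C_1N}-C_1\E N\le\tfrac12\log\E e^{C_1N}.
\]
So $\log\E e^{C_1N}\le2C_1\E N\le C\Tr V^3$, and Pinsker's inequality completes the proof. \hfill$\square$

\section{Appendix: The Lower Bound}

We prove Theorem \ref{thm3}. We split the noise to make spins conditionally independent, as in \cite{BB,MW}, and then use a decoupling argument of the type in \cite{CTV}. We also need the Carbery--Wright inequality \cite{CW}: a nonzero polynomial $F$ of degree at most $D$ in Gaussian variables satisfies $\Pr\big(|F|\le t(\E F^2)^{1/2}\big)\le CDt^{1/D}$.

Put $q=k+1$, $L=\L+p$ and $L_0=\L+p/2$. Since $\delta_k\le n$, we have $n\to\infty$. Choose $m=\lfloor q^{-1}\max(n,p\,\delta_k^{-1/(2q)})\rfloor$. Eventually
\be
cn\le m\le p/q,\qquad m=o(L),\qquad m^qn^{q+1}/L^{2q}\to\infty .
\label{mchoice}
\ee
Fix disjoint blocks $B_1,\dots,B_q$ of $m$ features each, with union $B$. Given $(\s,X)$, the vector $z=\sqrt\L\,y$ is centered Gaussian with covariance $\Sigma_\s=\L I+\sum_j\s_jx_jx_j\T$. Let $\Sigma_0$ be the same matrix with the features in $B$ omitted. Gaussian matrix bounds give
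\be
\|\Sigma_0-L_0I\|+\|X_B\|^2=O_P(\sqrt{np}+m)=o_P(L).
\label{iso}
\ee
So the event $\mathcal E=\{\Sigma_0-X_BX_B\T\succeq\frac12L_0I\}$ has probability tending to one.

\emph{Decoupling.} On $\mathcal E$ we may generate the data as
\[
z=X_B\vartheta+\xi,\qquad \vartheta_j\sim N(0,1+\s_j),\qquad \xi\sim N(0,\Sigma_0-X_BX_B\T),
\]
with independent draws. Given $(X,\s_{B^c},\vartheta,\xi)$, the spins in $B$ are independent, and the law of $\s_j$ depends only on $\vartheta_j$. Draw two conditionally independent copies $\s_j^0,\s_j^1$ of each. The differences $d_j=\s_j^1-\s_j^0$ are i.i.d., symmetric, independent of $X$, and nonzero with a fixed positive probability. For $\omega\in\{0,1\}^q$, let $\s^\omega$ use copy $\omega_i$ on $B_i$ and agree with $\s$ outside $B$. Define
\[
T=\sum_\omega(-1)^{|\omega|}\log P(\s^\omega).
\]
The same alternating sum vanishes for $\log Q_k$, since a monomial of degree at most $k$ misses some block.

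Fix $u>0$ and let $\mathcal S=\{\s:|\log(Q_k(\s)/P(\s))|\le u\}$. Then
\[
1-\|P-Q_k\|\TV=\sum_\s\min(P,Q_k)\le P(\mathcal S)+2e^{-u}.
\]
Apply the Cauchy--Schwarz inequality once for each block, and then Jensen's inequality to remove the conditioning. This gives
\[
\Pr(\s\in\mathcal S,\ \mathcal E)^{2^q}\le\Pr(\s^\omega\in\mathcal S\text{ for all }\omega,\ \mathcal E)\le\Pr(|T|\le2^qu,\ \mathcal E).
\]
Since $\Pr(\s\in\mathcal S)=\E P(\mathcal S)$ and $u$ is arbitrary, it suffices to show that $|T|\to\infty$ in probability.

\emph{Anticoncentration.} Up to a term that does not involve $z$, we have $T=-\frac12z\T Mz$ with $M=\sum_\omega(-1)^{|\omega|}\Sigma_{\s^\omega}^{-1}$. Given everything except $\xi$, this is a Gaussian quadratic polynomial with variance at least $L_0^2\|M\|\HS^2/8$. By Carbery--Wright, it remains to prove that $L\|M\|\HS\to\infty$ in probability.

Let $D_i=\sum_{j\in B_i}d_jx_jx_j\T$. This is a difference of two Wishart matrices whose degrees of freedom differ by $O_P(\sqrt m)$, so $\|D_i\|=O_P(\sqrt{mn})$. Let $\Sigma(t)=\Sigma_{\s^{0\cdots0}}+\sum_it_iD_i$. Differentiating its inverse once in each $t_i$ gives
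\[
M=\int_{[0,1]^q}\sum_\pi\Sigma(t)^{-1}D_{\pi(1)}\Sigma(t)^{-1}\cdots D_{\pi(q)}\Sigma(t)^{-1}\,dt,
\]
where $\pi$ runs over permutations. By (\ref{iso}), $\|L_0\Sigma(t)^{-1}-I\|=o_P(1)$ uniformly in $t$. Hence
\be
\|L_0^{q+1}M-S\|\HS=o_P\big(\sqrt n\,(mn)^{q/2}\big),\qquad S=\sum_\pi D_{\pi(1)}\cdots D_{\pi(q)} .
\label{MS}
\ee

Condition on $d$. With probability tending to one, each block has at least $cm$ indices with $d_j\ne0$. Choose distinct rows $\mu_0,\dots,\mu_q$ and one such index $j_i$ from each block $B_i$. The monomial $\prod_iX_{\mu_{i-1}j_i}X_{\mu_ij_i}$ is a product of $2q$ distinct Gaussian variables. It appears in $S_{\mu_0\mu_q}$ with a coefficient that is a positive integer multiple of $\prod_id_{j_i}$. It has unit variance and is orthogonal to every other monomial of degree $2q$. For fixed $\mu_0$ and $\mu_q$, different choices give different monomials. Counting them, we obtain
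\[
\E[\|S\|\HS^2\,|\,d]\ge c\,n^{q+1}m^q .
\]
Now $\|S\|\HS^2$ is a polynomial of degree $4q$ in $X$. By Carbery--Wright, $\|S\|\HS^2/(n^{q+1}m^q)$ is bounded away from zero in probability. By (\ref{MS}), so is $L^2\|M\|\HS^2\cdot L^{2q}/(n^{q+1}m^q)$. The last relation in (\ref{mchoice}) then gives $L\|M\|\HS\to\infty$ in probability. \hfill$\square$

\end{document}
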